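\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A weakly commutative homogeneous space\\ that is not commutative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\wZ}{\widetilde{Z}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{Question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

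\begin{document}
\maketitle

\begin{abstract}
A homogeneous space is commutative if its invariant differential
operators commute, and weakly commutative if the invariant regular
functions on its cotangent bundle commute under the Poisson bracket.
The second property is known to imply the first for Riemannian,
symmetric and nilpotent spaces, and for quasiaffine homogeneous spaces
of reductive groups. We show that the implication fails in general.
The counterexample is a $12$-dimensional homogeneous space of the group
$SL(3)\ltimes S^3\kk^3$. After one central element is inverted, its
invariant differential operators form a Weyl algebra.
\end{abstract}

\section{Introduction.}

Let $G$ be a connected linear algebraic group over an algebraically
closed field $\kk$ of characteristic zero, and let $X=G/H$ be a
homogeneous space. Denote by $\D(X)$ the algebra of differential
operators on $X$ and by $\Po(X)=\kk[T^*X]$ the Poisson algebra of
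symbols. The invariants of $G$ in these algebras have the familiar
descriptions
$$
\D(X)^G\cong\bigl(U(\g)/U(\g)\h\bigr)^H,\qquad
\Po(X)^G\cong S(\g/\h)^H .
$$

\begin{definition}
The space $X$ is \emph{commutative} if the algebra $\D(X)^G$ is
commutative. It is \emph{weakly commutative} if the Poisson bracket
vanishes on $\Po(X)^G$.
\end{definition}

The same terms are used for homogeneous spaces of real Lie groups;
see the surveys~\cite{vin} and~\cite[\S25]{tim}. If $G$ or $H$ is
reductive, then every homogeneous invariant symbol comes from an
invariant operator, and so a commutative space is weakly commutative.
The opposite implication is harder, because weak commutativity controls
only the leading term of a commutator. It has been established in
several important cases.

\begin{theorem}[Rybnikov~\cite{ryb}]\label{ryb}
A weakly commutative homogeneous space of a connected real Lie group
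with compact stabilizer is commutative.
\end{theorem}

\begin{example}\label{red}
Let $G$ be reductive and $X$ quasiaffine. Then each of the two
properties holds if and only if $X$ is spherical,
see~\cite{knop} and~\cite[\S25]{tim}.
\end{example}

\begin{example}\label{nil}
Let $G$ be a simply connected nilpotent Lie group and $H$ a connected
subgroup. Here weak commutativity means that generic $G$-orbits in
$T^*X$ are coisotropic. This condition is sufficient for commutativity
by a theorem of L.~Corwin and F.~Greenleaf~\cite{cg}, and necessary
by~\cite{flmm}.
\end{example}

\begin{example}\label{sym}
Every symmetric space is weakly commutative. A.~Lichnerowicz~\cite{lich}
proved that it is commutative if it has an invariant measure.
M.~Duflo~\cite{du1} removed this assumption for operators on
half-densities. A.~Cattaneo and C.~Torossian~\cite{ct} removed it for
densities of any weight, and in particular for functions.
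\end{example}

These results concern very different classes of groups, and they lead
to the general problem:
\begin{center}
\itshape Is every weakly commutative homogeneous space commutative?
\end{center}
To our knowledge it has remained undecided. We show that the answer is
negative.

Let $e_1,e_2,e_3$ be the standard basis of $\kk^3$, and let
$K\subset SL(3)$ be the subgroup preserving each of the lines $\kk e_1$
and $\kk e_2$. Put
\begin{equation}\label{pair}
\begin{gathered}
V=S^3\kk^3,\qquad W=\langle e_1^3,\ e_1^2e_2\rangle\subset V,\\
G=SL(3)\ltimes V,\qquad H=K\ltimes W .
\end{gathered}
\end{equation}
The group $G$ is perfect of dimension $18$, and $H$ is connected and
solvable of dimension $6$.

\begin{theorem}\label{main}
The homogeneous space $X=G/H$ given by~\eqref{pair} is weakly
commutative, but not commutative.
\end{theorem}

\begin{corollary}\label{lie}
Over any field of characteristic zero there is a pair
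$\h\subset\g$ of finite-dimensional Lie algebras such that the Poisson
bracket vanishes on $S(\g/\h)^{\h}$, while the algebra
$(U(\g)/U(\g)\h)^{\h}$ is not commutative.
\end{corollary}

\begin{corollary}\label{real}
Theorem~\ref{ryb} is false without the assumption that the stabilizer
is compact.
\end{corollary}

In fact, we compute both algebras up to a localization, and we allow
the operators to act on a line bundle. The space $X$ maps onto
$$
Y=SL(3)/K=\{([p],[q])\in\PP^2\times\PP^2\mid [p]\ne[q]\},
$$
and so it carries homogeneous line bundles $\OO(a,b)$. The dual module
$V^*$ consists of ternary cubic forms. Every element of
$\kk[V^*]^{SL(3)}=S(V)^{SL(3)}$ is central in $U(\g)$, hence it defines
a central element of $\Po(X)^G$ and of $\D(X,\OO(a,b))^G$. One such
element is the discriminant $\Delta$. Put
$$
R=\kk[V^*]^{SL(3)}[\Delta^{-1}].
$$
This is a localization of the polynomial algebra in the two Aronhold
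invariants.

\begin{theorem}\label{struct}
For the space $X$ of Theorem~\ref{main}, the following holds.

\textup{(1)} The Poisson algebra $\Po(X)^G[\Delta^{-1}]$ is a polynomial
algebra in two variables over $R$, with zero bracket.

\textup{(2)} For all integers $a,b$,
$$
\D(X,\OO(a,b))^G[\Delta^{-1}]\cong
R\langle P,Q\rangle\big/\bigl(QP-PQ-(a+b+6)\bigr).
$$
In particular, $\D(X)^G[\Delta^{-1}]$ is the first Weyl algebra over
$R$.
\end{theorem}

The proof combines two classical constructions. The first is the
Fourier transform along the fibres of a vector bundle,
see~\cite{hk} and~\cite{bry}. In Section~\ref{fourier} we use it to
turn invariant operators on $X$ into twisted operators along the fibres
of a morphism to $V^*$. The second is the universal vector extension of
an elliptic curve, which appears as the general fibre. It is well known
that this surface has no non-constant regular functions, and that line
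bundles lifted from the curve acquire connections on it;
see~\cite{mm} and~\cite{bri} for background. We prove the required
properties directly in Section~\ref{cubics}.
Theorems~\ref{main} and~\ref{struct} and the corollaries are proved in
Section~\ref{proofs}.

Section~\ref{dens} deals with densities. The space $X$ has no invariant
volume form, and its invariant operators on half-densities do commute.
The example therefore does not decide the analogous problem for
half-densities, which is the normalization used in Duflo's
problems~\cite{du2}.

\subsubsection*{Notation and conventions}

All varieties below are smooth and irreducible.
\\
$\kk[Z]$ and $\kk(Z)$ are the regular and the rational functions on $Z$;
\\
$\D(Z,\LL)$ is the algebra of differential operators acting on local
sections of a line bundle $\LL$ on $Z$;
\\
$\Po(Z)=\kk[T^*Z]$, with the bracket induced by the commutator of
operators;
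\\
$\omega_Z$ is the canonical bundle of $Z$;
\\
$[p]$ is the point of $\PP^2$ defined by a non-zero vector $p\in\kk^3$;
\\
$\OO(a,b)$ is the line bundle on $\PP^2\times\PP^2$ whose local sections
are functions of $(p,q)$ that are homogeneous of bidegree $(a,b)$.

A line bundle and its pull-backs are denoted by the same symbol. A
vector field on $Z$ is also regarded as an element of $\Po(Z)$.

\section{Vector bundles with translations.}
\label{fourier}

In this section $L$ is any connected linear algebraic group, $Y=L/K$ is
a homogeneous space, $V$ is a finite-dimensional $L$-module, and
$W\subseteq V$ is a $K$-stable subspace. For $y=lK$ put $W_y=lW$.
The spaces $V/W_y$ form a homogeneous vector bundle $E$ on $Y$. Its
total space is
$$
X=(L\ltimes V)/(K\ltimes W),
$$
where $V$ acts by translations in the fibres. Let $\partial_v$ be the
vector field on $X$ generating translations by the multiples of
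$v\in V$. The total space of the dual bundle is
$$
X^\vee=\{(y,f)\in Y\times V^*\mid f|_{W_y}=0\}.
$$
We denote by $\pi:X^\vee\to V^*$ the projection, and regard each
$v\in V$ as a linear function on $V^*$.

The next proposition is the usual Fourier transform. The factor
$\det E$ is essential for us, so we include a proof.

\begin{proposition}\label{FT}
Let $\MM$ be a homogeneous line bundle on $Y$. There are
$L$-equivariant isomorphisms
$$
\Phi:\D(X,\MM)\to\D(X^\vee,\MM\otimes\det E),\qquad
\varphi:\Po(X)\to\Po(X^\vee)
$$
of associative and Poisson algebras, respectively, such that
$\Phi(\partial_v)=\pi^*v$ and $\varphi(\partial_v)=\pi^*v$ for all
$v\in V$.
\end{proposition}

\begin{proof}
Let $U\subseteq Y$ be an affine open set on which $E$ has a frame
$s_1,\dots,s_r$. The frame gives fibre coordinates $x_i$ on $X$, dual
fibre coordinates $\eta_i$ on $X^\vee$, and a trivialization of
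$\det E$. Over $U$, each of the two algebras of operators becomes the
tensor product of $\D(U,\MM)$ with a Weyl algebra. Define $\Phi$ over
$U$ as the isomorphism that is identical on $\D(U,\MM)$ and satisfies
$$
\Phi(\partial/\partial x_i)=\eta_i,\qquad
\Phi(x_i)=-\partial/\partial\eta_i .
$$

We claim that $\Phi$ does not depend on the frame. It is enough to
describe it intrinsically on generators. It fixes the functions on $U$.
It takes the translation field defined by a section of $E$ to the same
section regarded as a function on $X^\vee$. It takes a section of
$E^*$, regarded as a function on $X$, to minus the corresponding
translation field on $X^\vee$.

The remaining generators are obtained as follows. Take a first order
operator $\theta$ on $\MM|_U$ with symbol $\xi$, and a $\kk$-linear
operator $\nabla$ on sections of $E|_U$ such that
$\nabla(gs)=\xi(g)s+g\nabla s$ for all functions $g$. By the Leibniz
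rule, the pair $(\theta,\nabla)$ acts on $\MM\otimes S(E^*)$ and on
$\MM\otimes\det E\otimes S(E)$. Thus it defines a differential operator
on $X|_U$ and another on $X^\vee|_U$, with no reference to a frame. If
$\nabla s_j=\sum_i a_{ij}s_i$, these operators are
$$
\theta-\sum_{i,j}a_{ij}\,x_j\frac{\partial}{\partial x_i}
\qquad\text{and}\qquad
\theta+\sum_{i,j}a_{ij}\,\eta_i\frac{\partial}{\partial\eta_j}
+\sum_i a_{ii}.
$$
The map $\Phi$ takes the first to the second, because
$$
\Phi\Bigl(-x_j\frac{\partial}{\partial x_i}\Bigr)
=\frac{\partial}{\partial\eta_j}\circ\eta_i
=\eta_i\frac{\partial}{\partial\eta_j}+\delta_{ij}.
$$
This proves the claim. Hence the local isomorphisms glue together. The
intrinsic description also shows that $\Phi$ commutes with $L$ and that
$\Phi(\partial_v)=\pi^*v$.

The map $\varphi$ is defined by the same formulas, with the generators
replaced by their symbols. The verification is the same, except that
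the term $\sum a_{ii}$ does not appear.
\end{proof}

Since $V$ is connected, an operator or a symbol on $X$ is $V$-invariant
if and only if it commutes with all $\partial_v$. This gives

\begin{corollary}\label{centr}
The maps $\Phi$ and $\varphi$ identify $\D(X,\MM)^V$ and $\Po(X)^V$ with
the centralizers of $\pi^*\kk[V^*]$ in $\D(X^\vee,\MM\otimes\det E)$ and
in $\Po(X^\vee)$, respectively.
\end{corollary}

We shall compute these centralizers by means of the following lemma.

\begin{lemma}\label{rel}
Let $Z\to B$ be a smooth morphism to an affine variety such that
$\kk[Z]=\kk[B]$. Suppose that the relative tangent bundle $T_{Z/B}$ has
a global frame $\xi_1,\dots,\xi_d$.

\textup{(1)} The centralizer of $\kk[B]$ in $\Po(Z)$ is the polynomial
algebra $\kk[B][\xi_1,\dots,\xi_d]$.

\textup{(2)} Let $\LL$ be a line bundle on $Z$, and let
$\Theta_i\in\D(Z,\LL)$ be first order operators with symbols $\xi_i$.
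Then the centralizer of $\kk[B]$ in $\D(Z,\LL)$ is a free
$\kk[B]$-module with basis $\Theta_1^{n_1}\cdots\Theta_d^{n_d}$,
$n_i\ge0$.
\end{lemma}

\begin{proof}
(1) Near any point of $Z$ there are \'etale coordinates
$b_1,\dots,b_m,z_1,\dots,z_d$, where $b_i\in\kk[B]$ are coordinates on
$B$. Up to sign, the bracket with $b_i$ is the derivative with respect
to the momentum conjugate to $b_i$. So a symbol commutes with $\kk[B]$
if and only if it is locally a polynomial in the fields
$\partial/\partial z_j$, that is, a section of the symmetric algebra of
$T_{Z/B}$. Such a section is uniquely written as a polynomial in
$\xi_1,\dots,\xi_d$ with coefficients in $\kk[Z]=\kk[B]$.

(2) The operators $\Theta_i$ commute with $\kk[B]$, since the fields
$\xi_i$ annihilate it. If an operator commutes with $\kk[B]$, then so
does its principal symbol. Now use (1) and induction on the order.
\end{proof}

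\section{Tangent lines to plane cubics.}
\label{cubics}

From now on $L=SL(3)$, and $K$, $V$, $W$ are as in~\eqref{pair}. For
$y=([p],[q])$ we have $W_y=\langle p^3,p^2q\rangle$. These planes form
the bundle $\OO(-3,0)\oplus\OO(-2,-1)$. As $L$ acts trivially on
$\det V$, there is an equivariant isomorphism
\begin{equation}\label{det}
\det E\cong\OO(5,1).
\end{equation}
A cubic form $f\in V^*$ takes the value $f(p)$ on $p^3$ and the value
$\frac13df_p(q)$ on $p^2q$. Therefore
$$
X^\vee=\{([p],[q],f)\in Y\times V^*\mid f(p)=df_p(q)=0\}.
$$

Let $B=\{\Delta\ne0\}\subset V^*$ be the affine variety of non-singular
cubic forms. Put
$$
Z=\pi^{-1}(B),\qquad C=\{([p],f)\in\PP^2\times B\mid f(p)=0\}.
$$
The morphism $C\to B$ is smooth and projective, and its fibres $C_f$
are connected curves of genus one. In particular, $\kk[C]=\kk[B]$. The
fibre of $Z\to C$ over $([p],f)$ is the tangent line to $C_f$ at $[p]$
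with the point of contact removed.

For $p,q\in\kk^3$, write $p\wedge q$ for the linear form
$\det(p,q,\,\cdot\,)$. Consider the variety
$$
\wZ=\{(p,q,f)\in(\kk^3\setminus\{0\})\times\kk^3\times B
\mid p\wedge q=df_p\},
$$
with the natural action of $L$ and the action
$t\cdot(p,q,f)=(tp,tq,f)$ of $\kk^*$. Let $\varepsilon$ be the vector
field generating the latter action.

At a point of $\wZ$ we have $df_p\ne0$, because $f$ is non-singular.
Hence $p$ and $q$ are independent, $3f(p)=df_p(p)=0$, and $df_p(q)=0$.
Thus $\wZ$ maps to $Z$. Conversely, at a point of $Z$ both $p\wedge q$
and $df_p$ are non-zero linear forms vanishing on $p$ and $q$. So each
choice of $p$ determines a unique representative $q$ of $[q]$ with
$p\wedge q=df_p$. It follows that $\wZ\to Z$ is an $L$-equivariant
principal $\kk^*$-bundle, obtained from the $(\kk^*)^2$-bundle of all
representatives $(p,q)$ by reduction to the diagonal subgroup. In
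particular:

\begin{lemma}\label{degree}
Local sections of $\OO(a,b)$ on $Z$ are identified, $L$-equivariantly,
with local functions on $\wZ$ that are homogeneous of degree $a+b$.
\qed
\end{lemma}

The aim of this section is the following

\begin{proposition}\label{heis}
\textup{(1)} The morphism $Z\to B$ is smooth, and $\kk[Z]=\kk[B]$.

\textup{(2)} There are $(L\times\kk^*)$-invariant vector fields $P,Q$ on
$\wZ$ that annihilate $\kk[B]$, project to a frame of $T_{Z/B}$, and
satisfy $[Q,P]=\varepsilon$.
\end{proposition}

We first introduce coordinates. The standard charts of $\PP^2$ give a
cover of $C$ by three affine open sets $C_i$. On each of them the
projection to $\PP^2$ lifts to a morphism
$p_i:C_i\to\kk^3\setminus\{0\}$. On $C_i\cap C_j$ we have
$p_i=g_{ij}p_j$ with an invertible function $g_{ij}$.

Let $\tau$ be a non-zero tangent vector to a fibre $C_f$ at a point of
$C_i$. The derivative $\tau p_i$ lies in the kernel of $df_{p_i}$ and is
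not proportional to $p_i$. So $p_i\wedge\tau p_i$ is a non-zero multiple
of $df_{p_i}$. Both forms are multiplied by $g_{ij}^2$ when $p_j$ is
replaced by $p_i$. Hence there is a unique vector field $\partial$ on
$C$ that is tangent to the fibres and satisfies
$$
p_i\wedge\partial p_i=df_{p_i}\quad\text{for all }i .
$$
It vanishes nowhere.

Any two solutions $q$ of the equation $p\wedge q=df_p$ differ by a
multiple of $p$. Therefore the formulas
\begin{equation}\label{coord}
p=t_i\,p_i,\qquad q=t_i\,(\partial p_i+u_i\,p_i)
\end{equation}
identify the part of $\wZ$ lying over $C_i$ with
$C_i\times\kk\times\kk^*$, where $u_i\in\kk$ and $t_i\in\kk^*$. The part
of $Z$ lying over $C_i$ is identified with $C_i\times\kk$, and
$\varepsilon=t_i\,\partial/\partial t_i$. Substituting $p_i=g_{ij}p_j$
in~\eqref{coord}, we find
\begin{equation}\label{trans}
t_j=g_{ij}\,t_i,\qquad u_j=u_i+a_{ij},\qquad
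\text{where }\ a_{ij}=\partial g_{ij}/g_{ij}.
\end{equation}

\begin{lemma}\label{cocycle}
\textup{(1)} The cocycle $(a_{ij})$ defines a non-zero class in
$H^1(C_f,\OO)$ for every $f\in B$.

\textup{(2)} There are functions $b_i\in\kk[C_i]$ such that
$\partial a_{ij}=b_j-b_i$.
\end{lemma}

\begin{proof}
Let $\omega$ be the regular $1$-form on $C_f$ with $\omega(\partial)=1$.
Multiplication by $\omega$ identifies $H^1(C_f,\OO)$ with
$H^1(C_f,\Omega^1)$, and the sum of residues identifies the latter space
with $\kk$.

(1) The cocycle $a_{ij}\,\omega=dg_{ij}/g_{ij}$ represents, up to sign,
the Chern class of the restriction of $\OO(1)$ to $C_f$. Its sum of
residues is $\pm3\ne0$.

(2) The cocycle $(\partial a_{ij})\,\omega=da_{ij}$ consists of exact
differentials, which have no residues. So the class of
$(\partial a_{ij})$ in $H^1(C,\OO)$ restricts to zero on every fibre.
The variety $B$ is affine and $\dim H^1(C_f,\OO)=1$ for all $f$. By
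Grauert's theorem~\cite[III.12.9]{hart}, $H^1(C,\OO)$ is the module of
sections of a line bundle on $B$ with fibres $H^1(C_f,\OO)$. Hence the
class is zero. As the sets $C_i$ are affine, the cocycle is a \v{C}ech
coboundary.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{heis}]
(1) The morphisms $Z\to C$ and $C\to B$ are smooth, hence so is their
composition. Let $F\in\kk[Z]$ be non-zero. Over $C_i$ it is a polynomial
in $u_i$. By~\eqref{trans}, its degree $n$ does not depend on $i$, and
its leading coefficients glue to a non-zero function
$c\in\kk[C]=\kk[B]$. Suppose that $n>0$, and write
$$
F=c\,u_i^n+c_i\,u_i^{n-1}+\cdots,\qquad c_i\in\kk[C_i].
$$
Then~\eqref{trans} gives $c_i-c_j=n\,c\,a_{ij}$. On a fibre $C_f$ with
$c(f)\ne0$ this contradicts Lemma~\ref{cocycle}(1). Thus $n=0$ and
$F\in\kk[B]$.

(2) Let $Q$ be the vector field on $\wZ$ generating the transformations
$(p,q,f)\mapsto(p,q+sp,f)$, $s\in\kk$. It is $(L\times\kk^*)$-invariant,
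and $Q=\partial/\partial u_i$ in the coordinates~\eqref{coord}.

Take functions $b_i$ as in Lemma~\ref{cocycle}(2). On
$C_i\times\kk\times\kk^*$ consider the field
\begin{equation}\label{P}
P_i=\partial+b_i\frac{\partial}{\partial u_i}
+u_i\,t_i\frac{\partial}{\partial t_i}.
\end{equation}
The fields $P_i$ and $P_j$ agree on functions coming from
$C_i\cap C_j$. By~\eqref{trans},
\begin{gather*}
P_i(u_j)=b_i+\partial a_{ij}=b_j=P_j(u_j),\\
P_i(t_j)=(a_{ij}+u_i)\,t_j=u_j\,t_j=P_j(t_j).
\end{gather*}
So the $P_i$ glue to a $\kk^*$-invariant vector field $P'$ on $\wZ$. It
annihilates $\kk[B]$, and~\eqref{coord} shows that $P'(p)=q$.

It remains to make this field $L$-invariant. Let $N$ be the set of all
$\kk^*$-invariant vector fields on $\wZ$ that annihilate $\kk[B]$ and
take the vector function $p$ to $q$. This set is $L$-stable. The
difference of two of its elements annihilates $p$ and $f$, so it is the
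product of $Q$ and a $\kk^*$-invariant regular function. By~(1), we get
$$
N=P'+\kk[B]\,Q .
$$
Thus $\kk P'\oplus\kk[B]Q$ is a rational $L$-module, and its quotient by
the submodule $\kk[B]Q$ is trivial of dimension one. By complete
reducibility, $N$ contains an $L$-invariant field $P=P'+cQ$ with
$c\in\kk[B]$.

The field $P$ is given by~\eqref{P} with $b_i$ replaced by $b_i+c$. This
formula shows that the projections of $P$ and $Q$ form a frame of
$T_{Z/B}$, and that $[Q,P]=t_i\,\partial/\partial t_i=\varepsilon$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{struct}.}
\label{proofs}

\begin{proof}[\bf Proof of Theorem~\ref{struct}]
The open set $Z\subset X^\vee$ is the non-vanishing locus of the
$L$-invariant function $\pi^*\Delta$, which we denote by $\Delta$ again.
Operators of bounded order and symbols of bounded degree are sections of
locally free coherent sheaves. So any operator or symbol on $Z$ extends
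to $X^\vee$ after multiplication by a power of $\Delta$, and the
extension is unique. If the original element commutes with $\kk[B]$ or
is $L$-invariant, then, by uniqueness, the extension commutes with
$\kk[V^*]$ or is $L$-invariant, respectively.

Put $\LL=\OO(a+5,b+1)$. By Corollary~\ref{centr} and~\eqref{det}, the
algebras
$$
\Po(X)^G[\Delta^{-1}]\qquad\text{and}\qquad
\D(X,\OO(a,b))^G[\Delta^{-1}]
$$
are therefore the algebras of $L$-invariants in the centralizers of
$\kk[B]$ in $\Po(Z)$ and in $\D(Z,\LL)$, respectively. Note that
$\kk[B]^L=R$.

(1) Let $\bar P,\bar Q$ be the projections to $Z$ of the fields from
Proposition~\ref{heis}. By Lemma~\ref{rel}(1), the centralizer of
$\kk[B]$ in $\Po(Z)$ is $\kk[B][\bar P,\bar Q]$. The field $\varepsilon$
projects to zero, whence $\{\bar Q,\bar P\}=0$. So the bracket vanishes
on the whole centralizer. As $\bar P$ and $\bar Q$ are $L$-invariant,
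the subalgebra of $L$-invariants is $R[\bar P,\bar Q]$.

(2) By Lemma~\ref{degree}, local sections of $\LL$ are functions on
$\wZ$ of degree $a+b+6$. The fields $P$ and $Q$ preserve the degree. So
they define $L$-invariant first order operators on $\LL$ with symbols
$\bar P$ and $\bar Q$, which we denote by the same letters. The field
$\varepsilon$ multiplies a homogeneous function by its degree, and
therefore
$$
QP-PQ=a+b+6\quad\text{in }\D(Z,\LL).
$$
By Lemma~\ref{rel}(2), the centralizer of $\kk[B]$ in $\D(Z,\LL)$ is
$\bigoplus_{i,j\ge0}\kk[B]\,P^iQ^j$. Its $L$-invariant part is
$\bigoplus_{i,j\ge0}R\,P^iQ^j$, which is the algebra in the statement.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
The algebra $\Po(X)^G$ is a domain, so it embeds in
$\Po(X)^G[\Delta^{-1}]$. By Theorem~\ref{struct}(1), $X$ is weakly
commutative.

Now apply Theorem~\ref{struct}(2) with $a=b=0$. For large $n$, the
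elements $\Delta^nP$ and $\Delta^nQ$ belong to $\D(X)^G$, and
\begin{equation}\label{comm}
[\Delta^nQ,\ \Delta^nP]=6\,\Delta^{2n}\ne0 .
\end{equation}
Hence $X$ is not commutative.
\end{proof}

\begin{proof}[\bf Proof of Corollaries~\ref{lie} and~\ref{real}]
The pair~\eqref{pair} is defined over $\QQ$. Since $H$ is connected, its
invariants coincide with those of $\h$, and the latter commute with
extensions of the ground field. This gives Corollary~\ref{lie}.

The real Lie group $G(\RR)$ is connected, and $H(\RR)$ is Zariski dense
in $H$. So the invariant differential operators and the invariant
symbols on the manifold $G(\RR)/H(\RR)$ form real forms of $\D(X)^G$ and
$\Po(X)^G$. This gives Corollary~\ref{real}.
\end{proof}

\begin{remark}
Weak commutativity concerns regular functions on $T^*X$. In our example
the bracket does not vanish on the field of rational invariants. Indeed,
the transcendence degree of $\kk(Z)^L$ is at least
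$\dim Z-\dim L=4$, while that of $\kk(B)^L$ is $2$. So some
$L$-invariant rational function on $Z$ is not constant along the fibres
of $\pi$. Under $\varphi$ it corresponds to a $G$-invariant rational
function on $T^*X$, and it fails to commute with at least one of
$\bar P$, $\bar Q$. Thus generic $G$-orbits in $T^*X$ are not
coisotropic.
\end{remark}

\section{Operators on densities.}
\label{dens}

The canonical bundle of our space is
$$
\omega_X=\omega_Y\otimes(\det E)^{-1}=\OO(-8,-4).
$$
It has the homogeneous square root $\OO(-4,-2)$. So the bundle
$\omega_X^{s}=\OO(-8s,-4s)$ of $s$-densities is defined for all
$s\in\frac12\mathbb{Z}$. For this bundle, the constant $a+b+6$ in
Theorem~\ref{struct} equals $6-12s$. In contrast with
Example~\ref{sym}, we obtain

\begin{corollary}\label{half}
For the space $X$ of Theorem~\ref{main}, the algebra
$\D(X,\omega_X^s)^G$ is commutative if and only if $s=\frac12$.
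\end{corollary}

On a weakly commutative space, the commutator of invariant operators of
orders $d$ and $e$ has order at most $d+e-2$. Taking adjoints improves
this bound for half-densities, which accounts for their special role.

\begin{proposition}\label{drop}
Let $G/H$ be any weakly commutative homogeneous space, and let $\LL$ be
a homogeneous line bundle with $\LL^2\cong\omega_{G/H}$ equivariantly.
If $D_1,D_2\in\D(G/H,\LL)^G$ have orders $d$ and $e$, then
$\ord[D_1,D_2]\le d+e-3$. In particular, this holds for operators on
functions if $G/H$ has an invariant volume form.
\end{proposition}

\begin{proof}
The formal adjoint $D\mapsto D^*$ is an anti-involution of
$\D(G/H,\LL)^G$ which multiplies symbols of degree $k$ by $(-1)^k$. Put
$$
D_1'=\tfrac12\bigl(D_1+(-1)^dD_1^*\bigr),\qquad
D_2'=\tfrac12\bigl(D_2+(-1)^eD_2^*\bigr).
$$
The operators $D_1-D_1'$ and $D_2-D_2'$ are invariant, of orders less
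than $d$ and $e$. By weak commutativity, $[D_1,D_2]-[D_1',D_2']$ has
order at most $d+e-3$. The operator $D=[D_1',D_2']$ has order at most
$d+e-2$ and satisfies $D^*=-(-1)^{d+e}D$. Hence its symbol of degree
$d+e-2$ is zero.
\end{proof}

\begin{remark}
In~\eqref{comm} the bound $d+e-2$ is attained for a suitable choice of
$P$. Consider the grading defined by the action
$(p,q,f)\mapsto(p,sq,sf)$ of $\kk^*$ on $\wZ$. The field $Q$ has degree
$-1$. We may replace $P$ by its component of degree $1$, since this
component still takes $p$ to $q$. The local formulas for $\Phi$ show
that an operator on $X^\vee$ of order $k$ and of degree $\delta$ with
respect to scaling of the fibres corresponds to an operator of order
$k+\delta$ on $X$. As $\deg\Delta=12$, the operators $\Delta^nQ$ and
$\Delta^nP$ on $X$ have orders $12n$ and $12n+2$, and their commutator
has order $24n$.
\end{remark}

By Proposition~\ref{drop}, a counterexample with an invariant volume
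form would need a different mechanism. Our space is not quasiaffine
either: its zero section is the complement of the diagonal in
$\PP^2\times\PP^2$, which has only constant regular functions. We do not
know the answer to the following

\begin{Question}
Is a weakly commutative homogeneous space commutative if it has an
invariant volume form, or if it is quasiaffine?
\end{Question}

\begin{thebibliography}{FLMM}

\bibitem[Bri]{bri}
M.~Brion, Anti-affine algebraic groups,
J. Algebra {\bf 321} (2009), 934--952.

\bibitem[Bry]{bry}
J.-L.~Brylinski, Transformations canoniques, dualit\'e projective,
th\'eorie de Lefschetz, transformations de Fourier et sommes
trigonom\'etriques, Ast\'erisque {\bf 140--141} (1986), 3--134.

\bibitem[CG]{cg}
L.~Corwin and F.~P.~Greenleaf, Commutativity of invariant differential
operators on nilpotent homogeneous spaces with finite multiplicity,
Comm. Pure Appl. Math. {\bf 45} (1992), 681--748.

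\bibitem[CT]{ct}
A.~S.~Cattaneo and C.~Torossian, Quantification pour les paires
sym\'etriques et diagrammes de Kontsevich,
Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 41} (2008), 789--854.

\bibitem[Du1]{du1}
M.~Duflo, Op\'erateurs diff\'erentiels invariants sur un espace
sym\'etrique, C. R. Acad. Sci. Paris S\'er. A {\bf 289} (1979),
135--137.

\bibitem[Du2]{du2}
M.~Duflo, in: Open problems in representation theory of Lie groups
(Katata, 1986), ed. by T.~Oshima, 1--5.

\bibitem[FLMM]{flmm}
H.~Fujiwara, G.~Lion, B.~Magneron and S.~Mehdi, A commutativity
criterion for certain algebras of invariant differential operators on
nilpotent homogeneous spaces, Math. Ann. {\bf 327} (2003), 513--544.

\bibitem[Ha]{hart}
R.~Hartshorne, Algebraic Geometry, Graduate Texts in Math., vol.~52,
Springer-Verlag, New York 1977.

\bibitem[HK]{hk}
R.~Hotta and M.~Kashiwara, The invariant holonomic system on a
semisimple Lie algebra, Invent. Math. {\bf 75} (1984), 327--358.

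\bibitem[Kn]{knop}
F.~Knop, A Harish-Chandra homomorphism for reductive group actions,
Ann. of Math. (2) {\bf 140} (1994), 253--288.

\bibitem[Li]{lich}
A.~Lichnerowicz, Op\'erateurs diff\'erentiels invariants sur un espace
homog\`ene, Ann. Sci. \'Ec. Norm. Sup\'er. (3) {\bf 81} (1964),
341--385.

\bibitem[MM]{mm}
B.~Mazur and W.~Messing, Universal Extensions and One Dimensional
Crystalline Cohomology, Lecture Notes in Math., vol.~370,
Springer-Verlag, Berlin 1974.

\bibitem[Ry]{ryb}
L.~G.~Rybnikov, On the commutativity of weakly commutative Riemannian
homogeneous spaces, Funct. Anal. Appl. {\bf 37} (2003), no.~2,
114--122.

\bibitem[Ti]{tim}
D.~A.~Timashev, Homogeneous Spaces and Equivariant Embeddings,
Encyclopaedia of Math. Sciences, vol.~138, Springer-Verlag,
Berlin 2011.

\bibitem[Vi]{vin}
E.~B.~Vinberg, Commutative homogeneous spaces and co-isotropic
symplectic actions, Russian Math. Surveys {\bf 56} (2001), no.~1, 1--60.

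\end{thebibliography}
\end{document}
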